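\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\m}{{\mathfrak m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Algebraic rings in characteristic $p$]{An elementary approach to algebraic rings and abstract representations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Boyarchenko and Rapinchuk relating algebraic rings of characteristic $p$ to finite-dimensional algebras. It uses neither perfect schemes nor the structure theory of algebraic rings. Their hypothesis that the center is infinite turns out to be insufficient: the conclusion holds exactly when the center is connected. We also prove their rigidity theorem for Chevalley groups, as stated, without Steinberg groups or $K_2$.
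\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

This note concerns two theorems of Boyarchenko and Rapinchuk \cite{BR}. The main one compares algebraic rings of characteristic $p$ with finite-dimensional algebras, and the other uses this comparison to describe abstract representations of Chevalley groups. We prove both from standard facts about algebraic groups.

Let $K$ be an algebraically closed field; we identify varieties over $K$ with their sets of $K$-points. An {\it algebraic ring} is a commutative affine algebraic group $A$, written additively, with a regular multiplication making it an associative ring. As in \cite[\S 2]{IR}, rings have an identity, which homomorphisms preserve. A finite-dimensional $K$-algebra $B$ determines a connected algebraic ring $\tilde{B}$. Greenberg, who founded the subject, proved that in characteristic $0$ there are no other connected algebraic rings \cite[Proposition 5.1]{G}. In characteristic $p>0$ there are others, even among commutative rings with $pA=0$, and Rapinchuk conjectured that the latter are at least homomorphic images of algebras \cite[Conjecture 2.18]{IR}. Theorem 1.1 of \cite{BR} asserts that a connected algebraic ring $A$ with $pA=0$ and infinite center admits a bijective homomorphism of algebraic rings $\tilde{B}\to A$.

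For noncommutative rings this assertion needs a correction. Consider
$$
A=\left\{ \begin{pmatrix} x & y & z\\ 0 & x^p & 0\\ 0&0&x \end{pmatrix} \ :\ x,y,z\in K\right\},
$$
a closed connected subring of $M_3(K)$. The elements with coordinates $(x,y,z)$ and $(x',y',z')$ commute if and only if $(x-x^p)y'=(x'-x'^p)y$. So the center of $A$ is given by $x\in\F_p$, $y=0$, and is infinite. But it has $\F_p$ as a quotient ring, which is impossible for the center of a $K$-algebra. Thus $A$ is not even abstractly isomorphic to a $K$-algebra, and the assertion is false as printed. (The proof of \cite[Proposition 3.1]{BR} tacitly assumes that the connected component of $0$ in the center contains $1$.) The following version gives the conclusion of \cite[Theorem 1.1]{BR} for every ring for which that conclusion is true, and in particular for all commutative ones.

\begin{thm}\label{T-1}
Suppose that $K$ has characteristic $p>0$, and let $A$ be a connected algebraic ring over $K$ with $pA=0$. The following are equivalent.
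\begin{enumerate}
\item[(i)] The center of $A$ is connected.
\item[(ii)] For some finite-dimensional $K$-algebra $B$, there is a homomorphism of algebraic rings $\psi\colon\tilde{B}\to A$ which is an isomorphism of abstract rings.
\end{enumerate}
\end{thm}

The proof in \cite{BR}, the only earlier one we know of, passes to the perfect closure of $A$, works in Serre's abelian category of commutative perfect unipotent groups, and then descends. It also relies on Greenberg's theorems that the additive group is unipotent, that a connected commutative algebraic ring is a product of local ones, and that each of these has residue field $\tilde{K}$. We replace all of this by one observation. The iterated $p$th powers of the center stabilize at a subring $D$. Since a high $p$-power of any matrix is diagonalizable, $K[D]$ has a basis of multiplicative characters, and the indecomposable characters are coordinates identifying $D$ with the ring $K^r$. The diagonal of $K^r$ then supplies the scalars.

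Several ingredients are borrowed. Producing scalars from $p$th powers is the idea behind Teichm\"uller representatives, and is used in \cite[Lemma 3.2]{BR}. The count of indecomposable characters is the usual argument that a smooth affine toric variety with a fixed point is an affine space (cf.\ \cite[\S 2.1]{Fu}). The final dimension count is that of \cite[Lemma 3.3]{BR}. It appears without perfect closures in the work of Gogolok and Kowalski \cite[\S 2.3]{GK}, where the scalars are assumed to be given.

For the second theorem, let $\Phi$ be a reduced irreducible root system of rank at least $2$, and $G$ the universal Chevalley--Demazure group scheme of type $\Phi$. For a commutative ring $R$, the root elements $e_\alpha(t)$, with $\alpha\in\Phi$ and $t\in R$, generate the elementary subgroup $E(\Phi,R)$ of $G(R)$. Following \cite{IR}, call $(\Phi,R)$ a {\it nice pair} if $2$ is invertible in $R$ when $\Phi$ has two root lengths, and $3$ is also invertible when $\Phi=G_2$. For a finite-dimensional commutative $K$-algebra $B$ (possibly zero), restriction of scalars makes $G(B)$ an algebraic group over $K$.

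\begin{thm}[{\cite[Theorem 1.2]{BR}}]\label{T-2}
Suppose that $K$ has characteristic $p>0$, that $R$ is a commutative noetherian semilocal ring with $pR=0$, and that $(\Phi,R)$ is a nice pair. Let $\rho\colon E(\Phi,R)\to GL_n(K)$ be a representation, and $H$ the Zariski closure of its image. Then one can find a finite-dimensional commutative $K$-algebra $B$, a ring homomorphism $f\colon R\to B$ with dense image, and a morphism of algebraic groups $\sigma\colon G(B)\to H$ such that $\rho$ and $\sigma\circ F$ agree on a subgroup of finite index in $E(\Phi,R)$. Here $F\colon E(\Phi,R)\to G(B)$ is induced by $f$.
\end{thm}

In \cite{BR} this is obtained by the method of \cite[\S\S 3--6]{IR}: one lifts $\rho$ to a Steinberg group, descends using Stein's results on $K_2$, and then proves regularity. We keep the idea, due to Kassabov and Sapir \cite{KS} and developed in \cite{IR}, of attaching an algebraic ring to $\rho$. After that, we read off $\sigma$ from the closure of the graph of $\rho$.

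Section \ref{S-2} contains two lemmas on characters, from which Theorem \ref{T-1} is deduced in \S\ref{S-3}. Theorem \ref{T-2} and its consequence for perfect fields are treated in \S\ref{S-4}.

\section{Preliminaries on characters of algebraic rings}\label{S-2}

From now on $K$ has characteristic $p>0$. We freely use that an algebraic group is smooth, that its identity component is irreducible, open and of finite index, and that a homomorphism of algebraic groups has closed image \cite[1.2, 1.4]{Bo}.

Let $D$ be a commutative algebraic ring, $K[D]$ its algebra of regular functions, and $\m\subset K[D]$ the ideal of functions vanishing at $0$. A {\it character} of $D$ is a function $\chi\in K[D]$ with $\chi(xy)=\chi(x)\chi(y)$ and $\chi(1)=1$. A product of characters is a character. Since $\chi(0)=\chi(0)\chi(x)$ for all $x$, every nontrivial character (that is, every $\chi\neq1$) lies in $\m$.

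\begin{lemma}\label{L-Basis}
If every element of $D$ is a $p$th power, then the characters form a basis of $K[D]$.
\end{lemma}

\begin{proof}
For $a\in D$ and $u\in K[D]$, put $(\lambda_a u)(x)=u(ax)$, so that $\lambda_a\lambda_b=\lambda_{ab}$. Fix $u$ and let $V$ be the span of all $\lambda_a u$. This space contains $u$ and is stable under every $\lambda_a$. It is finite-dimensional, because $u(ax)$ is a finite sum $\sum g_i(a)h_i(x)$.

Let $q\geq\dim V$ be a power of $p$. Given $a\in D$, write $a=b^q$, and let $S+N$ be the Jordan decomposition of $\lambda_b$ on $V$. Then
$$
\lambda_a\vert_V=(S+N)^q=S^q+N^q=S^q
$$
is diagonalizable. As the $\lambda_a$ commute, $V$ is spanned by common eigenvectors $v$, say $v(ax)=\chi(a)v(x)$. Taking $x=1$ gives $v=v(1)\chi$, so $\chi$ is a character and $v$ is a multiple of it. Thus the characters span $K[D]$. They are linearly independent by Dedekind's lemma.
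\end{proof}

\begin{lemma}\label{L-Add}
A character $\chi\in\m\setminus\m^2$ is additive.
\end{lemma}

\begin{proof}
The function $\chi(x+y)-\chi(x)-\chi(y)$ on $D\times D$ vanishes for $x=0$ and for $y=0$, so it lies in $\m\otimes\m$. Fix $a,b\in D$ and pull it back along $x\mapsto(ax,bx)$. We obtain
$$
\bigl(\chi(a+b)-\chi(a)-\chi(b)\bigr)\,\chi\in\m^2,
$$
so the scalar in parentheses is zero.
\end{proof}

\section{Proof of Theorem \ref{T-1}}\label{S-3}

The scalars will come from the following statement.

\begin{prop}\label{P-Split}
A connected commutative algebraic ring $D$ in which every element is a $p$th power is isomorphic, as an algebraic ring, to $\tilde{K}^r$, where $r=\dim D$.
\end{prop}

\begin{proof}
By Lemma \ref{L-Basis}, the nontrivial characters form a basis of $\m$. Hence those that are products of two nontrivial characters form a basis of $\m^2$, and the remaining ones give a basis of $\m/\m^2$. Since $D$ is smooth, exactly $r$ remain; call them $\chi_1,\dots,\chi_r$.

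The ring $K[D]$ is a noetherian domain in which nontrivial characters are nonunits, so the process of factoring a character into nontrivial characters terminates. Thus every character is a monomial in the $\chi_i$, and the $\chi_i$ generate $K[D]$. This means that $(\chi_1,\dots,\chi_r)\colon D\to K^r$ is a closed embedding, hence an isomorphism of varieties, as $\dim D=r$. It preserves products and $1$ by definition, and sums by Lemma \ref{L-Add}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-1}]
Let $Z$ be the center of $A$, a closed subring. If (ii) holds, then $Z$ is the image under $\psi$ of the center of $B$, which is a vector space. So $Z$ is connected.

Conversely, let $Z$ be connected. Since $pZ=0$, the map $x\mapsto x^p$ is an endomorphism of the algebraic ring $Z$. The images of its iterates form a descending chain of closed connected subrings containing $1$. The chain stabilizes at a subring $D$, on which $x\mapsto x^p$ is surjective. By Proposition \ref{P-Split} we have $D\simeq\tilde{K}^r$, and the diagonal gives a homomorphism of algebraic rings $\iota\colon\tilde{K}\to Z$.

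Let $B$ be the abstract ring $A$, made into a $K$-algebra by $\iota$. If $v_1,\dots,v_d\in B$ are linearly independent, then
$$
K^d\to A,\qquad (t_1,\dots,t_d)\mapsto\iota(t_1)v_1+\dots+\iota(t_d)v_d
$$
is an injective regular map, so $d\leq\dim A$. Hence $B$ is finite-dimensional. When the $v_i$ are a basis, the same formula shows that the identity map $\psi\colon\tilde{B}\to A$ is regular.
\end{proof}

\section{Proof of Theorem \ref{T-2} and an application}\label{S-4}

We keep the hypotheses and notation of Theorem \ref{T-2}. The first step is a variant of \cite[Proposition 4.1]{BR}. Its proof follows \cite[Theorem 3.1, Lemmas 2.12 and 2.13]{IR}, and is shortened by treating all root subgroups at once.

\begin{prop}\label{P-Ring}
There are a finite-dimensional commutative $K$-algebra $B$, a ring homomorphism $f\colon R\to B$, an ideal $I\subset R$ of finite index with $f(I)$ dense in $B$, and regular maps $\varphi_\alpha\colon B\to H$ such that
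\begin{equation}\label{E-Root}
\rho(e_\alpha(t))=\varphi_\alpha(f(t))\qquad\text{for all } \alpha\in\Phi,\ t\in I.
\end{equation}
\end{prop}

The multiplication will be provided by the next lemma.

\begin{lemma}\label{L-Word}
For each $\gamma\in\Phi$, the element $e_\gamma(st)$ is given by a group word, independent of $s,t\in R$, in the elements $e_\alpha(s)$ and $e_\alpha(t)$, $\alpha\in\Phi$.
\end{lemma}

\begin{proof}
Since $\Phi$ is irreducible of rank at least $2$, we can write $\gamma=\alpha+\beta$ with $\alpha,\beta\in\Phi$. In type $G_2$, take $\alpha$ and $\beta$ of the same length as $\gamma$. Inspection of the systems of rank $2$ shows that every root $i\alpha+j\beta$ with $i,j$ positive integers has $i+j\leq3$, and that $\beta-2\alpha$ is not a root. So Chevalley's commutator formula \cite[\S 3]{St} reads
$$
c(s,t):=[e_\alpha(s),e_\beta(t)]=e_\gamma(Nst)\,e_{\gamma+\alpha}(N's^2t)\,e_{\gamma+\beta}(N''st^2),
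$$
with $N\in\{\pm1,\pm2\}$ and $N',N''\in\Z$. Factors not indexed by roots are omitted, and the others commute, as no sum of two of their indices is a root.

If $\Phi$ has one root length, then $c(s,t)=e_\gamma(st)^{\pm1}$. Otherwise $2\in R^\times$, and since $pR=0$, some integer $k$ is inverse to $2N$ in $R$. Then $e_\gamma(st)=\bigl(c(s,t)\,c(-s,-t)\bigr)^k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-Ring}]
The map $j(t)=(\rho(e_\alpha(t)))_{\alpha\in\Phi}$ is a homomorphism from $(R,+)$ to $H^\Phi$. The closure $A$ of its image is a commutative algebraic group, which we write additively. The words of Lemma \ref{L-Word} define a regular map $\mu\colon H^\Phi\times H^\Phi\to H^\Phi$ with $\mu(j(s),j(t))=j(st)$. By density, $\mu$ maps $A\times A$ to $A$ and makes $A$ a commutative algebraic ring with identity $j(1)$ and $pA=0$.

The component $A^\circ$ of $0$ is an open ideal of finite index. So $I=j^{-1}(A^\circ)$ is an ideal of finite index, and $j(I)$ is dense in $A^\circ$. Let $t_1,\dots,t_\ell$ generate $I$. The subgroup $\sum A\,j(t_i)$ of $A^\circ$ is closed and contains $j(I)$, so it equals $A^\circ$. Its subgroup $(A^\circ)^2=\sum A^\circ j(t_i)$ is closed and of finite index, so it also equals $A^\circ$. By Nakayama's lemma, some $\epsilon\in A^\circ$ acts as the identity on $A^\circ$. Thus $A^\circ$ is a connected commutative algebraic ring, and Theorem \ref{T-1} gives a bijective homomorphism $\psi\colon\tilde{B}\to A^\circ$.

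Put $f(t)=\psi^{-1}(\epsilon j(t))$, and let $\varphi_\alpha$ be the $\alpha$-component of $\psi\colon B\to H^\Phi$. Then \eqref{E-Root} holds. The subgroup $\psi(\overline{f(I)})$ is closed and contains $j(I)$, so it equals $A^\circ$. As $\psi$ is bijective, $\overline{f(I)}=B$.
\end{proof}

Next we use the big cell, as is customary in this subject (cf.\ \cite{BT}). Choose simple roots $\Pi\subset\Phi$ and an ordering of $\Phi$, and put
$$
w_\alpha(u)=e_\alpha(u)e_{-\alpha}(-u^{-1})e_\alpha(u),\qquad h_\alpha(u)=w_\alpha(u)w_\alpha(1)^{-1}.
$$
We need two standard facts. First, the map
\begin{equation}\label{E-Cell}
\G_a^\Phi\times\G_m^\Pi\to G,\qquad
((t_\alpha),(u_\alpha))\mapsto\prod_{\alpha<0}e_\alpha(t_\alpha)\prod_{\alpha\in\Pi}h_\alpha(u_\alpha)\prod_{\alpha>0}e_\alpha(t_\alpha)
\end{equation}
is an isomorphism of $\Z$-schemes onto an open subscheme $\Omega\subset G$ \cite[\S 5.1]{Con}. Second, the algebraic group $G(B)$ is connected, and $\Omega(B)$ is an open subvariety of it, which \eqref{E-Cell} identifies with $B^\Phi\times(B^\times)^\Pi$ \cite[\S A.5]{CGP}. The semilocality of $R$ enters only through the following lemma.

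\begin{lemma}\label{L-Cover}
Let $\Delta$ be a subgroup of $G(R)$ and $W=\Delta\cap\Omega(R)$. Then $\Delta$ is a finite union of sets $\delta W$ with $\delta\in\Delta$.
\end{lemma}

\begin{proof}
Let $R$ have $m$ maximal ideals. Their residue fields have characteristic $p$, so they embed in a single field $L$. Reduction gives a homomorphism $\nu\colon G(R)\to G^m(L)$. Since $\Omega$ is open in $G$, an $R$-point lies in $\Omega$ if and only if its reductions modulo all maximal ideals do. That is, $\Omega(R)=\nu^{-1}(U)$ for the Zariski-open set $U=\Omega^m(L)$. As $1\in U$, the open sets $\nu(\delta)U$, $\delta\in\Delta$, cover $\nu(\Delta)$. The Zariski topology is noetherian, so finitely many of them suffice. Now take preimages in $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-2}]
Take $B$, $f$, $I$ and $\varphi_\alpha$ from Proposition \ref{P-Ring}. Let $\Delta$ be the kernel of $E(\Phi,R)\to G(R/I)$, which has finite index, and put $W=\Delta\cap\Omega(R)$.

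The closure of $F(\Delta)$ is a subgroup of $G(B)$ containing every $e_\alpha(B)$, because $f(I)$ is dense. It therefore contains $\Omega(B)$, and so equals $G(B)$. By Lemma \ref{L-Cover}, finitely many translates of $\overline{F(W)}$ cover the irreducible variety $G(B)$. Hence $F(W)$ is dense in $\Omega(B)$.

Let $g\in W$. By uniqueness in \eqref{E-Cell} over $R/I$, the coordinates of $g$ satisfy $t_\alpha\in I$ and $u_\alpha\in1+I$. For any unit $u\in1+I$, formula \eqref{E-Root} gives
\begin{align*}
\rho(e_\alpha(u))&=\rho(e_\alpha(1))\,\varphi_\alpha(f(u)-1),\\
\rho(e_{-\alpha}(-u^{-1}))&=\rho(e_{-\alpha}(-1))\,\varphi_{-\alpha}(1-f(u)^{-1}).
\end{align*}
Thus $\rho(h_\alpha(u_\alpha))$ is a regular function of $f(u_\alpha)\in B^\times$, just as $\rho(e_\alpha(t_\alpha))$ is a regular function of $f(t_\alpha)\in B$. Multiplying these functions in the order \eqref{E-Cell}, we get a regular map $\tau\colon\Omega(B)\to H$ with
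$$
\rho(g)=\tau(F(g))\qquad\text{for all } g\in W.
$$

Now consider the homomorphism $\theta=(F,\rho)\colon\Delta\to G(B)\times H$ and the algebraic group $M=\overline{\theta(\Delta)}$. Since $F(W)$ is dense in $\Omega(B)$, the set $Y=\overline{\theta(W)}$ is the closure of the graph of $\tau$, and so is irreducible. It contains $1$, and by Lemma \ref{L-Cover} finitely many of its translates cover $M$. Therefore $Y$ is the identity component $M^\circ$.

The graph of $\tau$ is closed in $\Omega(B)\times H$, so the projection $\pi\colon M^\circ\to G(B)$ is an isomorphism over $\Omega(B)$. Being a homomorphism with dense image, $\pi$ is surjective, and hence is an isomorphism over every translate of $\Omega(B)$. So $\pi$ is an isomorphism, which says that $M^\circ$ is the graph of a morphism of algebraic groups $\sigma\colon G(B)\to H$. The subgroup $\theta^{-1}(M^\circ)$ has finite index in $E(\Phi,R)$, and on it $\rho=\sigma\circ F$.
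\end{proof}

\begin{remark}
The case of Seitz's theorem \cite{Sei} obtained in \cite[Proposition 4.3]{BR} now follows without the use of derivations. Let $R=k$ be an infinite perfect field. The $p$th powers in $B$ form a closed subgroup containing $f(k)$, so they exhaust $B$. By Proposition \ref{P-Split}, the algebra $B$ is reduced, hence a product of copies of $K$. Moreover, $E(\Phi,k)=G(k)$ has no proper subgroup of finite index \cite{T}, so $\rho=\sigma\circ F$ on all of $G(k)$.
\end{remark}

\end{document}
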